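\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bF}{\overline{F}}

\title{The Che Approximation for FIFO Caches\\ under Renewal and Cluster Request Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a large First In First Out (FIFO) cache fed by requests with temporal
locality. We prove that the \emph{Che approximation} is asymptotically exact for
any mixture, with finite total request rate, of stationary or terminating renewal
processes with concave renewal functions. This covers decreasing hazard rates,
ON-OFF traffic and the Poisson cluster ``Box Model'' with Pareto-Lomax lifespans.
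Documents may have different sizes and the initial state is arbitrary. In place of
the product form available for independent requests, the proof uses an entropy
inequality which forces the eviction time to be constant. We also show that,
unlike for LRU, some assumption on the clusters is needed: there is a Poisson
cluster model whose characteristic time is unique and for which the approximation
remains wrong in the limit.
\end{abstract}

\noindent\textbf{Keywords:} FIFO cache policy, Che approximation, renewal process,
Poisson cluster process, fluid limit, entropy.

\section{Introduction}

A cache holds a small part of a catalog of documents. A request is a \emph{hit} if
the document is in the cache and a \emph{miss} otherwise, and the main measure of
performance is the proportion of misses. This paper concerns the \emph{First In
First Out} (FIFO) policy. The cache is a list of capacity $C$, managed as follows.
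\begin{itemize}
\item A hit leaves the list unchanged.
\item On a miss, the document is put at the front, and documents are removed from
the back until the total size is at most $C$.
\end{itemize}
The \emph{Least Recently Used} (LRU) policy differs in that a hit also moves the
document to the front.

The usual tool for both policies is the \emph{Che approximation}
\cite{fagin,dan,che}. For FIFO, it replaces the cache by a \emph{Time to Live}
(TTL) cache, which keeps a document for a fixed time after each miss. This
\emph{characteristic time} is chosen so that the mean occupancy equals $C$.

For LRU the approximation is well understood. It has been justified under the
\emph{Independent Reference Model} (IRM) by Fagin \cite{fagin} and Fricker et
al.~\cite{fricker}, and for independent stationary request processes by Jiang et
al.~\cite{jiang}. For Poisson cluster processes, in which documents keep appearing
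and fading, it was justified by Leonardi and Torrisi \cite{leonardi} and by Olmos,
Graham and Simonian \cite{ogs}, who also computed the error to order $1/C$. These
proofs rest on the fact that the LRU eviction time is found by counting distinct
requested documents. The FIFO eviction time is found by counting \emph{misses},
which depend on earlier evictions. Olmos et al.\ point to this difficulty when they
leave FIFO as an open direction.

To our knowledge, the rigorous justifications for FIFO all assume independent
references. Under the IRM the stationary law has a product form \cite{king}, and
the miss probability equals that of random replacement \cite{gelenbe}. Tsukada et
al.~\cite{tsukada} used this equality to justify the approximation of Dan and
Towsley \cite{dan}. Gallo et al.~\cite{gallo} obtained asymptotics for Zipf
popularities, and product forms also underlie the analysis of caches with several
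lists \cite{gast,casale}. For renewal requests, the FIFO approximation was
formulated by Garetto et al.~\cite{garetto}. Wang et al.~\cite{wang} recently
extended it to the CLOCK family, proved that a characteristic time exists, and
tested its accuracy by simulation.

We prove that the approximation is exact for a broad class of bursty traffic, and
that it is false for general cluster traffic. Section~\ref{s:model} sets up a model
containing both fixed and dynamic catalogs. Section~\ref{s:fluid} shows that a
large FIFO cache acts as a TTL cache whose timer may vary with time.
Section~\ref{s:entropy} gives the main new ingredient, an entropy inequality valid
for each type of document and every such timer. Section~\ref{s:main} deduces
asymptotic exactness (Theorem~\ref{t:main}). Section~\ref{s:fail} shows that,
within the model of \cite{ogs}, the approximation can fail even when the
characteristic time is unique (Theorem~\ref{t:fail}). Open questions are collected
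in Section~\ref{s:concl} and proofs in Section~\ref{s:proofs}.

\section{Document Request Model}\label{s:model}

A \textbf{document} is a pair $(\sigma,\xi)$, where $\sigma\in(0,1]$ is its size
and the locally finite set $\xi\subset\R$ lists its request times.

A \textbf{gap law} is a sub-probability distribution $F$ on $(0,\infty)$ which is
either defective, or proper with finite mean. The defect $1-F(\infty)$ is the
probability that a request is the last one for its document. We write $\bF=1-F$ and
\[
U_F(t)=1+\sum_{n\ge1}F^{*n}(t),\qquad t\ge0 .
\]
We call $F$ \textbf{admissible} if the renewal function $U_F$ is concave. The
following laws are admissible.
\begin{itemize}
\item Laws with decreasing hazard rate, by Brown's theorem \cite{brown}. These
include exponential, hyperexponential and Pareto-Lomax laws, and Gamma and Weibull
laws of shape at most one.
\item The gap law of a Poisson process switched on and off for exponential periods
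\cite{onoff}. Here $U_F'(t)=a+be^{-\mu t}$ with $a,b,\mu>0$.
\item The gap law of a Poisson process of rate $R$ stopped at an exponential time of
rate $\mu$. Here $U_F'(t)=Re^{-\mu t}$.
\item The law $F=0$, which describes documents requested only once.
\end{itemize}

To $F$ we attach a measure $Q_F$ on request sets. If $F$ is proper, $Q_F$ is the
law of the stationary renewal process, multiplied by the mean of $F$. If $F$ is
defective, $Q_F$ places a first request according to $1-F(\infty)$ times Lebesgue
measure and continues with the terminating renewal process. In both cases $Q_F$ is
shift invariant and its requests have unit intensity. Under its Palm distribution,
the past and the future of a request are independent renewal processes with gap
law $F$.

Fix a measure $\nu$ of total mass $\rho\in(0,\infty)$ on pairs $(\sigma,F)$ with
$F$ admissible, and put $Q=\int\delta_\sigma\otimes Q_F\dd\nu$. For each value of a
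scale parameter $\gamma$ we are given a time-stationary random family of documents,
with finite total request rate $\rho_\gamma$. Simultaneous requests are served in
any order. We assume the following law of large numbers as $\gamma\to\infty$.
\begin{itemize}
\item[(A1)] $\rho_\gamma/\gamma\to\rho$.
\item[(A2)] For each $w>0$, the measure
$\gamma^{-1}\sum\delta_{(\sigma,\,\xi\cap(-w,w))}$, summed over the documents
requested in $(-w,w)$, converges weakly in probability to the corresponding image
of $Q$.
\end{itemize}
In (A2), finite sets are viewed as points of the disjoint union of the spaces of
increasing $n$-tuples. There are two standard examples.
\begin{itemize}
\item \textbf{Dynamic catalog.} The documents form a Poisson process of intensity
$\gamma Q$. For defective gap laws, this is a Poisson cluster process.
\item \textbf{Fixed catalog.} There are $\gamma$ independent documents of unit size.
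Document $i$ has a stationary renewal request process of rate
$(i/\gamma)^{-\alpha}$, with $0\le\alpha<1$, obtained by rescaling one proper
admissible law.
\end{itemize}

The capacity is $C=\gamma\theta$, where
\begin{equation}\label{e:theta}
0<\theta<\int\sigma\int_0^\infty\bF(t)\dd t\dd\nu .
\end{equation}
This says that the cache cannot hold the whole catalog. The upper bound is infinite
for a dynamic catalog with defective gap laws.

In a TTL cache with timer $t$, a miss is followed by $U_F(t)-1$ hits on average, so
the miss probability is $1/U_F(t)$ \cite{jung}. By Little's law, the
\textbf{characteristic time} $t_\theta$ is thus defined by
\begin{equation}\label{e:che}
\int\frac{\sigma\,t_\theta}{U_F(t_\theta)}\dd\nu=\theta .
\end{equation}
By concavity and the elementary renewal theorem, $t/U_F(t)$ increases strictly from
$0$ to $\int_0^\infty\bF$. Hence \eqref{e:che} has exactly one solution.

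\begin{lem}[Admissible Laws]\label{l:adm}
An admissible law $F$ has a density $f$, and $U_F(t)=1+\int_0^tu$ with $u$
nonincreasing and $u=f+f*u$ a.e. For all $t>0$ we have $\bF(t)>0$. If $F\ne0$, then
also $u(t)>0$ and $F(t)>0$.
\end{lem}
The proof is in Section~\ref{p:adm}.

\section{Fluid Limit with a Varying Timer}\label{s:fluid}

Let $\psi$ be an increasing homeomorphism of $\R$ with $0<t-\psi(t)\le B$ for some
$B$. The \textbf{timer rule} $\psi$ declares a request at time $t$ a hit if the
last miss of the same document lies in $[\psi(t),t)$, and a miss otherwise.

Call a request at $t$ \textbf{fresh} if its document has no request in $[t-B,t)$. A
fresh request is a miss, and this determines the status of all later requests for
the document. Since $\bF(B)>0$, under $Q_F$ every request is fresh or comes after a
fresh one. The rule is therefore well defined. We denote by $j_F(t)$ the intensity
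of its misses under $Q_F$.

An \textbf{$F$-flow} is a pair $(j,\psi)$ of functions on $\R$, with $j\ge0$
continuous and $\psi$ of class $C^1$, such that $\psi'(t)$ and $t-\psi(t)$ are
bounded above and below by positive constants and
\begin{equation}\label{e:volt}
j(t)+\int_{\psi(t)}^tj(s)\,u(t-s)\dd s=1 .
\end{equation}
The two terms are the rates of misses and of hits. The \textbf{eviction rate} and
the \textbf{occupancy} of the flow are
\[
y(t)=j(\psi(t))\,\psi'(t),\qquad c(t)=\int_{\psi(t)}^tj(s)\dd s,
\]
so that $c'=j-y$.

Now start the FIFO cache at time $0$ with any contents, which may depend on the
requests. Let $L_\gamma\to\infty$, and move the time origin to an independent
uniform point of $[0,L_\gamma]$. Let $M_\gamma$ be the random measure which puts
mass $\sigma/\gamma$ at the time of each miss of a document of size $\sigma$.

\begin{pro}[Fluid Limit]\label{pr:fluid}
The measures $M_\gamma$ are tight for the vague topology as $\gamma\to\infty$. Every
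limit $M$ is stationary and has a continuous density $n$ with $n_0\le n\le\rho$,
where $n_0>0$ is deterministic. Define $\psi$ by $M[\psi(t),t]=\theta$. Then
$(j_F,\psi)$ is an $F$-flow for every admissible $F$, and
\begin{equation}\label{e:self}
n(t)=\int\sigma\,j_F(t)\dd\nu .
\end{equation}
\end{pro}
The proof is in Section~\ref{p:fluid}. The Che approximation corresponds to
$\psi(t)=t-t_\theta$. The difficulty is to exclude all other stationary solutions,
such as periodic ones.

\section{Entropy Inequality}\label{s:entropy}

Consider the documents of one type. We regard their eviction rate $y$ as an input
and their miss rate $j$ as the output. The key observation is that concavity of
$U_F$ makes this map order preserving: more evictions give more misses at
\emph{every} later time. The map also conserves mass and fixes constants. Maps with
these properties reduce convex integrals, an idea familiar from the lemma of
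Crandall and Tartar \cite{ct}. We need the following strict version.

\begin{pro}[Misses Are Smoother than Evictions]\label{pr:smooth}
Let $F\ne0$ be admissible, let $\mathcal K$ be a compact subinterval of
$(1-F(\infty),1)$, and let $(j,\psi)$ be an $F$-flow. There are positive constants
$\delta,\kappa,K$, depending only on $F$, $\mathcal K$ and the bounds on
$t-\psi(t)$, such that for all $k\in\mathcal K$ and $L>0$,
\[
\int_0^L\big(j\wedge k-y\wedge k\big)\dd t\ \ge\ \kappa\int_0^LD_k(t)\dd t-K,
\]
where $D_k(t)=\min\big\{\int_{t-\delta}^t(y-k)^+,\ \int_{t-\delta}^t(k-y)^+\big\}$.
\end{pro}

\begin{thm}[Entropy Inequality]\label{t:ent}
Let $F$ be admissible. Let $(j,\psi)$ be a random $F$-flow, with deterministic
bounds, such that the process $(j(t),t-\psi(t))$ is stationary. Put
$\varphi=\psi^{-1}$. Then
\[
\E\big[j(0)\log\varphi'(0)\big]\le0,
\]
with equality only if $\psi$ is almost surely a translation.
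\end{thm}
These results are proved in Sections~\ref{p:smooth} and~\ref{p:ent}.

The factor $\log\varphi'$ is the same for all types, so the inequalities can be
added according to \eqref{e:self}. In a cache of fixed capacity, the total insertion
and eviction rates coincide, and this makes the sum zero. Equality must therefore
hold for almost every type.

\section{Asymptotic Exactness}\label{s:main}

\begin{thm}[Che Approximation for FIFO]\label{t:main}
Assume (A1), (A2) and \eqref{e:theta}. Start a FIFO cache of capacity
$\gamma\theta$ at time $0$ with arbitrary contents, and let $L_\gamma\to\infty$ at
any speed. Let $N_\gamma$ be the number of its misses in $[0,L_\gamma]$. Let
$N'_\gamma$ be the number of requests in $[0,L_\gamma]$ on which it disagrees with
an initially empty TTL cache with timer $t_\theta$. Then, in $L^1$ as
$\gamma\to\infty$,
\[
\frac{N_\gamma}{\rho_\gamma L_\gamma}\longrightarrow
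p_\theta:=\frac1\rho\int\frac{\dd\nu}{U_F(t_\theta)},
\qquad
\frac{N'_\gamma}{\rho_\gamma L_\gamma}\longrightarrow0 .
\]
In particular, the miss probability in any stationary regime of the FIFO cache
converges to $p_\theta$.
\end{thm}
The proof is in Section~\ref{p:main}. The second limit shows that the approximation
is also exact for the byte miss ratio, and for each class of documents receiving a
positive share of the requests. The theorem does not require the cache to have a
unique stationary regime.

In the ``Box Model'' used in \cite{ogs}, documents of unit size arrive as a Poisson
process of rate $\gamma$. Each is requested at a random Poisson rate $R$ during a
random lifespan $L$.

\begin{cor}[Box Model]\label{c:box}
Suppose that $0<\E[RL]<\infty$ and that, given $R$ and a random variable $\mu>0$,
the lifespan $L$ is exponential with rate $\mu$. Put
\[
m(t)=\E\left[\frac{R}{\mu+R\,(1-e^{-\mu t})}\right].
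\]
For every $\theta>0$, the equation $t\,m(t)=\theta$ has a unique root $t_\theta$,
and the stationary miss probability of a FIFO cache of capacity $\gamma\theta$
converges to $m(t_\theta)/\E[RL]$.
\end{cor}
The proof is also in Section~\ref{p:main}. A Gamma distributed $\mu$ gives a
Pareto-Lomax lifespan. The corollary thus applies to the traffic simulated in
\cite{ogs}, where $R$ and $L$ both have infinite variance.

\section{Failure for General Clusters}\label{s:fail}

In the general model of \cite{ogs}, each arriving document is requested according to
a Cox process, directed by an independent shifted copy of a random intensity
$\lambda$. Let $m(t)$ be the expected number of misses of a document in a TTL cache
with timer $t$. The FIFO approximation solves $t\,m(t)=\theta$ and predicts the miss
probability $m(t)/\E\int\lambda$. A first obstacle is that the root need not be
unique.

\begin{rmk}[Several Characteristic Times]
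In the Box Model with $L=1$ and constant $R$, the function $m$ is continuous. As
$R\to\infty$, it tends to $\lceil1/t\rceil$ whenever $1/t$ is not an integer. For
$\theta=3/2$ and large $R$, the equation therefore has roots near $3/4$, $1$ and
$3/2$. The extreme predictions differ by a factor close to two.
\end{rmk}

Even a unique root does not guarantee exactness.

\begin{thm}[Failure with a Unique Characteristic Time]\label{t:fail}
There exist $\theta>0$ and a random intensity $\lambda$, uniformly bounded and
supported in a fixed bounded interval, with the following properties.
\begin{itemize}
\item The equation $t\,m(t)=\theta$ has exactly one root $t_\theta$.
\item With documents of unit size arriving at rate $C/\theta$, the FIFO cache of
integer capacity $C$ has a unique stationary regime. Its miss probability $p_C$
satisfies
\[
\liminf_{C\to\infty}p_C>\frac{m(t_\theta)}{\E\int\lambda}.
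\]
\end{itemize}
\end{thm}
The proof is in Section~\ref{p:fail}. In the example, a small excess of misses
shortens the eviction time, which at once causes more misses. These are compensated
by hits much later. The compensation hides the feedback from the function $m$, but
the constant timer is unstable, as in a relaxation oscillator. The example is built
for the proof, and we do not estimate the size of the gap.

\section{Concluding Remarks}\label{s:concl}

For LRU, the Che approximation is a consequence of the law of large numbers. For
FIFO it also requires a stability property of the traffic. We have shown that this
property holds for concave renewal functions and can fail for Cox clusters.

Theorem~\ref{t:main} gives no rate of convergence, and an expansion in powers of
$1/C$ like that of \cite{ogs} remains open for FIFO. The assumption $\rho<\infty$
excludes fixed Zipf catalogs of exponent at least one. We do not claim that
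concavity is necessary. Finally, the argument does not extend as it stands to CLOCK
or to FIFO caches in series. In the latter case, the miss stream of the first cache
has a dead time after each point, so its renewal function is not concave.

\section{Proof Section}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:adm}}\label{p:adm}

The function $U_F$ is concave and continuous at $0$, so it has a nonincreasing,
locally integrable density $u$. Since $\mathrm dF\le\mathrm dU_F$, the law $F$ has a
density, and $u=f+f*u$ is the renewal equation.

If $F\ne0$, the supports of the $F^{*n}$ are not contained in a bounded set, so
$u>0$ everywhere. Then $U_F(t)>1$, and hence $F(t)>0$, for all $t>0$.

Suppose that $F$ is proper and that its support has a finite right endpoint $x$. For
a.e.\ $t>x$ we have $u(t)=\int u(t-a)F(\mathrm da)$. By monotonicity, $u$ is
constant on $(t-x,t]$. Thus $u$ is constant and $F$ is exponential, a contradiction.
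Hence $\bF>0$. \qed

\subsection{Proof of Proposition~\ref{pr:fluid}}\label{p:fluid}

\emph{Compactness.}
The independent shift of the origin does not change the law of the requests. Let
$R_\gamma$ put mass $1/\gamma$ at each request, and let $I$ be a bounded open
interval. By (A2) and the portmanteau theorem, $(\rho|I|-R_\gamma(I))^+\to0$ in
probability. Together with (A1), this gives
\begin{equation}\label{e:req}
R_\gamma(I)\to\rho|I|\quad\text{in }L^1 .
\end{equation}
Since $M_\gamma\le R_\gamma$, the $M_\gamma$ are tight and every limit satisfies
$M(\mathrm dt)\le\rho\dd t$. A shift by $s$ changes the law of $M_\gamma$ by at most
$|s|/L_\gamma$ in total variation, so $M$ is stationary.

Take a convergent subsequence. By Skorokhod's representation, we may realize the
systems on one probability space so that, almost surely, $M_\gamma\to M$,
$R_\gamma\to\rho\dd t$, the convergence in (A2) holds for all integers $w$, and the
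starting time tends to $-\infty$. Fix such an outcome. As $M$ has no atoms,
$M_\gamma(I)\to M(I)$ uniformly over the subintervals $I$ of any bounded interval.

We use two properties of FIFO, for a document requested at time $t$.
\begin{itemize}
\item[(R1)] If it has no miss in $(s,t)$ and $M_\gamma(s,t)>\theta$, the request is
a miss.
\item[(R2)] If it has a miss at $s<t$ and $M_\gamma[s,t]\le\theta$, the request is a
hit.
\end{itemize}

\emph{Lower bound.}
A document requested in $I$ either is cached at the start of $I$ or has a miss in
$I$. Since $Q_F(\xi\cap I\ne\emptyset)=\int_0^{|I|}\bF$, we obtain
\[
M(I)\ge\int\sigma\int_0^{|I|}\bF(t)\dd t\dd\nu-\theta .
\]
By \eqref{e:theta}, this is positive for large $|I|$. Adding adjacent intervals, we
find a deterministic $B$ such that $M(I)>\theta$ whenever $|I|\ge B$. By (R1), for
large $\gamma$ all fresh requests in a given bounded interval are misses. Freshness
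is an open condition, so (A2) gives $M(\mathrm dt)\ge n_0\dd t$ with
$n_0=\int\sigma\bF(B)\dd\nu>0$. Hence $\psi$ is an increasing homeomorphism and
$\theta/\rho\le t-\psi(t)<B$.

\emph{The equation for one type.}
Under the timer rule $\psi$, each hit at a time $t$ corresponds to exactly one miss
in $[\psi(t),t)$. The status of a request at $s$ depends only on earlier requests.
Under the Palm distribution, the later requests are independent of these and have
intensity $u(\cdot-s)$. Campbell's formula thus gives \eqref{e:volt} for $j_F$ and
a.e.\ $t$. The integral in \eqref{e:volt} is continuous in $t$, because $j_F\le1$
and $u$ is locally integrable. So $j_F$ has a continuous version satisfying
\eqref{e:volt} everywhere.

\emph{Identification of the misses.}
For $Q$-almost every document, no two requests $s<t$ satisfy $s=\psi(t)$, since
pairs of requests have the density $u(t-s)$ under $Q_F$. Fix such a document and an
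integer $w$. Call a request in $(-w,w)$ \emph{settled} if it equals or follows a
fresh request in $(-w+B,w)$.

Take any documents of the systems $\gamma$ whose request sets in $(-w,w)$ converge
to that of the fixed document. For large $\gamma$, FIFO gives the counterpart of
each settled request the status prescribed by the timer rule. This follows from (R1)
for the fresh request, and then by induction from (R1) and (R2), because
$M[s,t]\ne\theta$ for all pairs of requests involved.

Apply Fatou's lemma for weakly convergent measures to (A2), and let $w\to\infty$, so
that every request becomes settled. For bounded open intervals $I$ and for
$a(\sigma)=\sigma$ or $1-\sigma$, we get
\begin{equation}\label{e:fatou}
\liminf\frac1\gamma\sum_{\text{misses in }I}a(\sigma)\ \ge\
\int a(\sigma)\int_Ij_F(t)\dd t\dd\nu .
\end{equation}
The same holds for hits, with $1-j_F$ in place of $j_F$. The four normalized sums
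add up to $R_\gamma(I)\to\rho|I|$, and the four lower bounds add up to $\rho|I|$.
Each sum therefore converges to its lower bound.

This proves \eqref{e:self}, and $n$ is continuous by dominated convergence.
Differentiating $M[\psi(t),t]=\theta$ gives
\begin{equation}\label{e:conv}
n(\psi(t))\,\psi'(t)=n(t).
\end{equation}
Thus $\psi$ is $C^1$, with $n_0/\rho\le\psi'\le\rho/n_0$. \qed

\subsection{Proof of Proposition~\ref{pr:smooth}}\label{p:smooth}

\emph{Two identities.}
For $\psi(t)\le r\le t$, put
\begin{equation}\label{e:G}
G_t(r)=j(r)+\int_{\psi(t)}^rj(s)\,u(r-s)\dd s
=1-\int_r^ty(v)\,u(r-\psi(v))\dd v .
\end{equation}
The second form follows from \eqref{e:volt} at time $r$ and the substitution
$s=\psi(v)$ on $[\psi(r),\psi(t)]$. The first form shows that $G_t\ge0$, and the
second that $G_t\le1$ and $G_t(t)=1$. The renewal equation reads
$(\delta_0-f)*(\delta_0+u)=\delta_0$. Inverting the first form, we get $j=G_t-f*G_t$
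on $[\psi(t),t]$, with $G_t$ extended by zero to the left. Evaluating at $t$, and
integrating over the interval, yields
\begin{equation}\label{e:two}
j(t)=1-\int_{\psi(t)}^tf(t-r)\,G_t(r)\dd r,\qquad
c(t)=\int_{\psi(t)}^t\bF(t-r)\,G_t(r)\dd r .
\end{equation}
In particular $j(t)\ge\bF(t-\psi(t))$, so $j$ and $y$ are bounded away from zero.
Then $0<G_t(r)<1$ for $r<t$, and
\begin{equation}\label{e:range}
1-F(\infty)<j(t)<1 .
\end{equation}

\emph{An auxiliary system.}
For $k\in\mathcal K$ there is $t_k\in(0,\infty)$ with $kU_F(t_k)=1$. The pair
$(k,\,t-t_k)$ is an $F$-flow with eviction rate $k$. In what follows,
$(j^*,\psi^*)$ stands for \emph{either} this flow or $(j,\psi)$, and $y^*,c^*,G^*$
are the associated functions. Choose $0<h<B$ such that $h\le t-\psi^*(t)\le B$ for
both flows and all $k\in\mathcal K$.

Consider a system which starts empty at time $0$ and evicts at the rate
\[
\tilde y(t)=(y(t)\wedge k)\,\mathbf 1_{\{t>2B\}}\le y^*(t).
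\]
We construct continuous functions $\tilde\jmath>0$ and $\tilde\psi$ on $[0,\infty)$,
with $0\le\tilde\psi(t)\le t$, which satisfy \eqref{e:volt} and
\begin{equation}\label{e:aux}
\int_0^{\tilde\psi(t)}\tilde\jmath=\int_0^t\tilde y .
\end{equation}
Their occupancy is $\tilde c(t)=\int_0^t(\tilde\jmath-\tilde y)\ge0$. At the same
time we show that, for both choices of the starred flow,
\begin{equation}\label{e:ind}
\tilde\psi(t)\le\psi^*(t),\qquad\tilde c(t)\ge c^*(t),\qquad t\ge B .
\end{equation}

On $[0,2B]$, take $\tilde\psi=0$ and $\tilde\jmath=\bF$. For $t\in[B,2B]$ we have
$\psi^*(t)\ge0$, and $c^*(t)\le\int_0^B\bF\le\tilde c(t)$ by \eqref{e:two}. So
\eqref{e:ind} holds there.

Suppose that the construction and \eqref{e:ind} are established up to $t_0\ge2B$.
Let $t\in[t_0,t_0+h]$. Then $s=\psi^*(t)$ lies in $[B,t_0]$, and
\[
\int_s^t\tilde y\le\int_s^ty^*=\int_{\psi^*(s)}^sj^*=c^*(s)\le\tilde c(s).
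\]
Hence $\int_0^t\tilde y\le\int_0^s\tilde\jmath$. So \eqref{e:aux} defines
$\tilde\psi(t)$ from values of $\tilde\jmath$ that are already known, and
$\tilde\psi(t)\le\psi^*(t)$.

With $\tilde\psi$ known, \eqref{e:volt} is a convolution equation for
$\tilde\jmath$ on $[t_0,t_0+h]$ with continuous right side. Convolution with
$\delta_0-f$ solves it and extends $\tilde\jmath$ continuously. By \eqref{e:aux},
$\tilde\psi$ maps the measure $\tilde y(v)\dd v$ to $\tilde\jmath(s)\dd s$, so
\eqref{e:G} and \eqref{e:two} hold for the auxiliary system. They give successively
$\tilde G_t\le1$, $\tilde\jmath>0$ and $\tilde G_t\ge0$ on the new interval.

We now use concavity. For $\psi^*(t)<r<v<t$ we have $\tilde\psi(v)\le\psi^*(v)<r$,
and therefore $u(r-\tilde\psi(v))\le u(r-\psi^*(v))$. Also $r-\psi^*(v)\le B$. By
\eqref{e:G},
\begin{equation}\label{e:gap}
\tilde G_t(r)-G^*_t(r)\ge\int_r^t(y^*-\tilde y)(v)\,u(r-\psi^*(v))\dd v
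\ge u(B)\int_r^t(y^*-\tilde y)\ge0 .
\end{equation}
Since $\tilde\psi(t)\le\psi^*(t)$ and $\tilde G_t\ge0$, the second identity in
\eqref{e:two} gives $\tilde c(t)\ge c^*(t)$. This completes the induction.

\emph{Conclusion.}
Choose $\delta\in(0,h)$ with $F(\delta)<F(h)$, and put
$\kappa=u(B)(F(h)-F(\delta))>0$. For $t\ge2B$, the first identity in \eqref{e:two}
and \eqref{e:gap} give
\[
j^*(t)-\tilde\jmath(t)\ge\int_{t-h}^{t-\delta}f(t-r)\,(\tilde G_t-G_t^*)(r)\dd r
\ge\kappa\int_{t-\delta}^t(y^*-\tilde y).
\]
Taking the minimum over the two flows, we obtain
$j(t)\wedge k\ge\tilde\jmath(t)+\kappa D_k(t)$ for $t\ge2B+\delta$. It remains to
integrate, using $\int_0^L\tilde\jmath\ge\int_0^L\tilde y$. The interval
$[0,2B+\delta]$ contributes a bounded error, since $\tilde\jmath\le1$, $k<1$ and
$D_k\le\delta$. \qed

\subsection{Proof of Theorem~\ref{t:ent}}\label{p:ent}

We omit the argument $0$ inside expectations. The functions $j$ and $y$ lie between
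positive deterministic constants. Since $c'=j-y$ and $c$ is bounded, $\E j=\E y$. The
relation $y(\varphi(s))\varphi'(s)=j(s)$ gives
\[
\int_0^Lj\log\varphi'=\int_0^Lj\log j-\int_{\varphi(0)}^{\varphi(L)}y\log y .
\]
Take expectations, divide by $L$ and let $L\to\infty$. As $\varphi(s)-s$ is bounded,
\begin{equation}\label{e:ent}
\E[j\log\varphi']=\E[j\log j]-\E[y\log y].
\end{equation}

Put $d(k)=\E[j\wedge k]-\E[y\wedge k]$. We claim that $d(k)\ge0$ for all $k>0$.
\begin{itemize}
\item If $k\ge1$, then $\E[j\wedge k]=\E j=\E y$.
\item If $k\le1-F(\infty)$, then $j\wedge k=k$. This follows from \eqref{e:range},
or from $j\equiv1$ when $F=0$.
\item For all other $k$, Proposition~\ref{pr:smooth} gives
$d(k)\ge\kappa\,\E D_k\ge0$.
\end{itemize}
For $0<a\le x\le b$ we have $\int_a^b(x\wedge k)\dd k/k=x-a+x\log b-x\log x$. Since
$\E j=\E y$, equation \eqref{e:ent} becomes
\[
\E[j\log\varphi']=-\int_0^\infty d(k)\,\frac{\mathrm dk}{k}\le0 .
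\]

Suppose that equality holds. The continuous function $d$ then vanishes, so $j(0)$
and $y(0)$ have the same law. If $F=0$, this gives $y\equiv1$. Otherwise, by
\eqref{e:range}, $y$ takes its values in $[1-F(\infty),1]$. Moreover, almost surely,
$D_k\equiv0$ for every interval $\mathcal K$ with rational endpoints and every
rational $k\in\mathcal K$. To cross such a level, the continuous function $y$ must
stay at it for a time at least $\delta=\delta(\mathcal K)$. A nonconstant $y$ would
cross infinitely many rational levels of a single $\mathcal K$ in bounded time, which
is impossible. In both cases, $y$ is almost surely constant in time.

Multiplying $\int_0^L(j-y)=c(L)-c(0)$ by this constant and letting $L\to\infty$ gives
$\E[jy]=\E[y^2]$. Since also $\E[j^2]=\E[y^2]$, we have $\E[(j-y)^2]=0$. So $j$ and
$y$ equal the same constant, and $\psi'=y/(j\circ\psi)\equiv1$. \qed

\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:box}}\label{p:main}

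Take a limit $M$ as in Proposition~\ref{pr:fluid}. The construction of $(j_F,\psi)$
from $M$ commutes with time shifts, so Theorem~\ref{t:ent} applies to each of these
flows. By \eqref{e:conv}, the computation leading to \eqref{e:ent} also applies with
$n$ in place of both $j$ and $y$. Together with \eqref{e:self}, it gives
\[
0=\E[n\log\varphi']=\int\sigma\,\E[j_F\log\varphi']\dd\nu .
\]
The integrand is nonpositive, so it vanishes $\nu$-almost everywhere. By the equality
case of Theorem~\ref{t:ent}, $\psi(t)=t-T$ for a random constant $T$.

Since $Q_F$ is shift invariant, $j_F$ is then constant, and $j_F=1/U_F(T)$ by
\eqref{e:volt}. The relation $nT=\theta$ is now \eqref{e:che}, so $T=t_\theta$.

We showed that \eqref{e:fatou} holds with a limit and with equality. The number of
FIFO misses in $(0,1)$, divided by $\gamma$, therefore tends to $\rho p_\theta$. The
TTL cache with timer $t_\theta<B$ also gives the counterparts of settled requests the
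status prescribed by $\psi$, for large $\gamma$. The argument for \eqref{e:fatou}
thus shows that the number of requests in $(0,1)$ on which the two caches agree,
divided by $\gamma$, tends to $\rho$.

These limits do not depend on the subsequence, so they hold in probability. By
\eqref{e:req} they hold in $L^1$. Averaging over the random origin proves the two
limits in the theorem, as the two boundary intervals contribute $O(1/L_\gamma)$ in
mean. In a stationary regime, $\E N_\gamma/(\rho_\gamma L_\gamma)$ is the miss
probability.

For the corollary, condition on $(R,\mu)$. After its arrival, and after each request,
a document receives another request with probability $R/(R+\mu)$, following an
exponential time of rate $R+\mu$. So $f(t)=Re^{-(R+\mu)t}$, $u(t)=Re^{-\mu t}$ and
$U_F(t)=1+R(1-e^{-\mu t})/\mu$. By the displacement theorem, the documents with at
least one request form a Poisson process of intensity $\gamma Q$, where $\nu$ is the
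law of $(1,F)$ weighted by $R/\mu$. Then $\rho=\E[RL]$ and $\int\dd\nu/U_F(t)=m(t)$,
and Theorem~\ref{t:main} applies. \qed

\subsection{Proof of Theorem~\ref{t:fail}}\label{p:fail}

We show that leaving the neighborhood of the constant timer is exponentially more
likely than returning to it, in the spirit of Freidlin and Wentzell \cite{fw}.
Notation is local to this subsection.

\subsubsection*{Step 1: the traffic}

Fix $g\ge10$, to be specified in Step~5. Put $\eta=1/(100g)$ and
$\varepsilon=\eta/100$. Choose an integer $K\ge10$ with
$(1-\varepsilon)^K\le\varepsilon\eta/100$, and put
\[
\kappa=\eta/(100K^2),\qquad p=1+\kappa,\qquad q=1-\kappa .
\]
We then take $\beta>0$ small, and finally $H$ large. Constants in $O(\cdot)$ depend
only on $g$ and $K$. Let $J\in\{1,\dots,K\}$ satisfy $\PP(J>k)=(1-\varepsilon)^k$ for
$0\le k<K$. Let $D$ be independent of $J$ and uniform on $[1-\beta/g,1+\beta/g]$. Put
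$a=1-\beta-2\beta(1+\E J)$.

A \emph{burst} with nominal time $t$ is a request intensity $H^2$ on $[t,t+1/H]$.
There are three independent Poisson classes of documents.
\begin{enumerate}
\item Documents with one burst. Those with at least one request arrive at rate $aC$.
\item Documents with two bursts, whose nominal times differ by a uniform variable on
$(0,1)$. They arrive at rate $\beta C$.
\item Documents with bursts at $r-D$ and at $r+kp$ and $r+kp+q$ for $0\le k<J$. The
times $r$ have rate $2\beta C$.
\end{enumerate}
Mixing the classes defines $\lambda$, and the total arrival rate defines $\theta$. A
document is \emph{regular} if each of its bursts contains a request. This fails with
probability $O(e^{-H})$.

Almost surely there are arbitrarily early runs of $C$ consecutive nonempty class~1
bursts overlapping no other burst. Such a run determines the state of the cache. So
there is a unique stationary regime, and it is a function of the past requests.

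Suppose that the timer stays within $\kappa/2$ of $1$. A regular class~3 document
then has one miss in its first burst, followed by one of two patterns.
\begin{equation}\label{e:pat}
\begin{minipage}{0.85\linewidth}
If the burst at $r$ contains a miss, there is one miss in each burst $r+kp$ and none
in the bursts $r+kp+q$. Otherwise there is one miss in each burst $r+kp+q$ and none
in the bursts $r+kp$.
\end{minipage}
\end{equation}
Both patterns give $J+1$ misses in total.

\subsubsection*{Step 2: the characteristic time}

Let $C\,m_H(t)$ be the miss rate of the TTL cache. The characteristic equation is
$t\,m_H(t)=1$. A burst contains at most $1+1/(Ht)$ misses, so
\[
at\le t\,m_H(t)\le(t+1/H)(1+O(\beta)).
\]
By continuity a root exists, and all roots satisfy $|t-1|<\kappa/2$.

In this range, \eqref{e:pat} shows that $m_H(t)\to1+\beta(1-t)^+$ uniformly as
$H\to\infty$. Class~1 and the regular class~3 documents contribute constants to
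$m_H$, and class~2 contributes a $\beta$-Lipschitz function. For an irregular class~3
document, condition on $J$ and on the positions of the requests inside the bursts.
All distances between nominal times, except $D$, differ from $1$ by at least
$\kappa$. The number of misses is therefore a monotone function of $t-D$, bounded by
$2K+1$. After averaging over $D$, these documents contribute an $O(e^{-H})$-Lipschitz
function.

Hence $t\,m_H(t)$ is strictly increasing in this range. The root $t_H$ is unique, and
$t_H\to1$.

Let $M$ put mass $1/C$ at each miss of the stationary FIFO cache. Suppose that the
strict inequality in the theorem fails for all large $H$. As $m_H(t_H)=1/t_H\to1$, we
can choose $C=C(H)\to\infty$ such that
\begin{equation}\label{e:contra}
\E M[-1,0)\le1+o(1).
\end{equation}
All limits below are taken along this sequence. We derive a contradiction.

\subsubsection*{Step 3: reduced dynamics}

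Let $T(t)$ be the age of the oldest cached document just before $t$, and put
$\psi(t)=t-T(t)$. Then $\psi$ is nondecreasing, $M[\psi(t),t)=1$, and FIFO follows the
timer rule $\psi$. Write $[x]=\max(-1,\min(x,1))$ and define
\begin{gather*}
s(t)=\big[g(1-T(t))/\beta\big],\qquad Y(t)=\int_{t-1}^ts,\\
A(t)=\varepsilon\sum_{k\ge1}(1-\varepsilon)^{k-1}Y(t-k),\qquad W=Y-A .
\end{gather*}
An independent copy of $D$ exceeds $T(t)$ with conditional probability $(1+s(t))/2$.
The function $Y$ is $2$-Lipschitz, $A$ is $2\varepsilon$-Lipschitz, and
\begin{equation}\label{e:A}
A(t+1)-A(t)=\varepsilon W(t).
\end{equation}

We introduce two error terms, in which $I$ ranges over the subintervals of $[-6K,2]$
of length at most $2$. Let $C\Delta$ be the largest deviation from its mean of the
number of first requests of class~1 in $I$. Let $C\Delta'$ be the number of irregular
documents of classes~2 and~3 with a burst in $[-6K,2]$, plus the largest deviation
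from its mean of any of the following counts:
\begin{itemize}
\item the documents of class~2, or of class~3, whose first nominal time is in $I$;
\item the documents of class~2, or of class~3 with $J>k$, whose second nominal time
$r$ is in $I$ and whose first is before $\chi(r)$, where $\chi$ is any nondecreasing
function.
\end{itemize}
A monotone curve meets $O(N)$ cells of an $N\times N$ grid, and the first two nominal
times have a bounded joint intensity after division by $C$. Up to any prescribed
error, $\Delta$ and $\Delta'$ are thus controlled by a fixed finite number of Poisson
variables. Hence both tend to $0$ in probability. These variables have means at most
$3C$ for $\Delta$, and $O(\beta C)$ for $\Delta'$. For fixed $\omega>0$, the Poisson
tail bound gives
\begin{equation}\label{e:ld}
\PP(\Delta>\beta\eta/4)\le\text{const}\cdot e^{-c_0\beta^2\eta^2C},\qquad
\PP(\Delta'>\omega\beta)\le\text{const}\cdot e^{-c_1\beta C}.
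\end{equation}
Here $c_0\in(0,1]$ is absolute, $c_1>0$ does not depend on $\beta$, and the
prefactors do not depend on $C$ or $H$.

Work on the event $\{\Delta\le\beta,\ \Delta'\le\beta\}$. At least $C$ distinct
documents are requested in $[\psi(t),t)$, and at most $C$ first requests occur there.
So $T=1+O(\beta)$ on $[-3K,2]$. In particular, a burst contains at most one miss and
\eqref{e:pat} applies. We claim that, for $0\le t\le2$,
\begin{align}
M[t-1,t)-1&=(1-T(t))(1+O(\beta))+E_1(t),\label{e:a}\\
M[t-1,t)-1&=\beta\int_{t-1}^t(1-T)^++\beta S(t)+E_2(t),\label{e:b}
\end{align}
where $|E_i|\le\Delta+O(\Delta')+o(1)$, with a deterministic $o(1)$, and
\[
S(t)=\sum_{k<K}(1-\varepsilon)^k\big(Y(t-kp)-Y(t-kp-q)\big).
\]

For \eqref{e:a}, count the misses between $t-1$ and $\psi(t)$. For \eqref{e:b}, note
that the second burst of a regular class~3 document contains a miss if
$r-D<\psi(r)-1/H$, and only if $r-D<\psi(r+1/H)$. Both conditions are covered by
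$\Delta'$, and their normalized means differ by $o(1)$ from that of $r-D<\psi(r)$.
Class~2 is treated in the same way. Up to the stated errors, the contributions to
$M[t-1,t)$ are therefore:
\begin{itemize}
\item $a$ from class~1, and $\beta+\beta\int_{t-1}^t(1-T)^+$ from class~2;
\item $2\beta$ from the first bursts of class~3;
\item $\beta(1-\varepsilon)^k(1+Y(t-kp))$ from the bursts $r+kp$;
\item $\beta(1-\varepsilon)^k(1-Y(t-kp-q))$ from the bursts $r+kp+q$.
\end{itemize}
The constant terms add up to $1$ by the choice of $a$, which proves \eqref{e:b}.

Since $W(t)=\sum_{k\ge0}(1-\varepsilon)^k(Y(t-k)-Y(t-k-1))$, we have
\[
|S-W|\le2\kappa K^2+2(1-\varepsilon)^K/\varepsilon\le\eta/25 .
\]
Call $t$ \emph{bad} if $|(1-T(t))/\beta-W(t)|>\eta$. Compare \eqref{e:a} with
\eqref{e:b}, and take $\omega$ and then $\beta$ small in \eqref{e:ld}. This yields
\begin{equation}\label{e:bad}
\PP(\text{some }t\in[0,2]\text{ is bad})\le\text{const}\cdot e^{-c_0\beta^2\eta^2C}.
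\end{equation}
At a time which is not bad, $s=[g(W+e)]$ for some $|e|\le\eta$.

\subsubsection*{Step 4: returning requires a bad time}

Call $t$ a \emph{lock} if $|W(t)|\ge1/g+2\eta$. Call it \emph{quiet} if $|Y(t)|<1/4$
and $|A(t)|<1/4$. We claim that if $t_0$ is a lock and $t_1\ge t_0+1$ is quiet, then
$[t_0,t_1]$ contains a bad time.

Suppose not. We may take $t_0$ to be the last lock not exceeding $t_1-1$, and by
symmetry assume $W(t_0)>0$. While $W\ge1/g+\eta$, we have $s=1$ and $Y$ is
nondecreasing. Since $A$ moves by at most $2\varepsilon<\eta$ per unit time, $s=1$ on
$[t_0,t_0+1]$. So $Y(t_0+1)=1$, and $Y$ then stays equal to $1$ as long as $A<1/2$.

As $t_1$ is quiet, $A$ must be at least $1/2$ at some time in $[t_0+1,t_1]$ and then
fall below $1/4$. There is thus an interval $[v,w]\subset[t_0+1,t_1]$ on which
$A\ge1/3$, with $A(v)=1/2$ and $A(w)=1/3$. The Lipschitz bound gives
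$w-v\ge1/(12\varepsilon)$ and $w\le t_1-1$. So $[v,w]$ contains no lock, and on it
$|s-gW|\le3g\eta=0.03$. Hence
\[
\int_v^w(W+A)=\int_v^wY\le1+\int_v^ws\le1+g\int_v^wW+0.03\,(w-v).
\]
It follows that $(g-1)\int_v^wW\ge0.3\,(w-v)-1>0$. On the other hand, by \eqref{e:A},
\[
\varepsilon\int_v^wW=\int_w^{w+1}A-\int_v^{v+1}A\le-\tfrac16+4\varepsilon<0 .
\]
This contradiction proves the claim.

Let $\mathcal E$ be the event that $0$ is quiet and $1/2$ is a lock. If the shifts of
$\mathcal E$ by two different even integers both occur, there is a bad time between
these integers. Counting occurrences over a long interval and using stationarity,
\eqref{e:bad} gives
\begin{equation}\label{e:up}
\PP(\mathcal E)\le\text{const}\cdot e^{-c_0\beta^2\eta^2C}.
\end{equation}

\subsubsection*{Step 5: leaving is more likely}

By stationarity, $\E S(0)=0$. The main terms in \eqref{e:b} are bounded and $M\ge0$,
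so $\E M[-1,0)\ge1+\beta\,\E(1-T(0))^+-o(1)$. By \eqref{e:contra},
$\E(1-T(0))^+\to0$. Now \eqref{e:a} and \eqref{e:b} give
\[
\beta S(0)\le-\tfrac12(T(0)-1)^++o_{\PP}(1).
\]
Since $S(0)$ is bounded and has mean zero, $T(0)\to1$ in probability. Hence
$\E|s(0)|\to0$, and $0$ is quiet with probability tending to one.

Put $\zeta=\eta\sqrt{c_0}/2$, and fix $g$ so large that
$(2/g)\log(1+1/\zeta)\le1/4$. This is possible because $c_0$ is absolute. Define
$\tilde\PP$ by raising the rate of class~1 documents with first request in $(0,1/2]$
from $aC$ to $(a+\beta\zeta)C$. The law of the cache before time $0$ is unchanged. As
$a\ge1/2$, the relative entropy of $\tilde\PP$ with respect to $\PP$ is at most
$\beta^2\zeta^2C$.

Under $\tilde\PP$, \eqref{e:a} still holds on $[0,1/2]$, and so does \eqref{e:b} with
the extra term $\beta\zeta t$. The errors tend to zero uniformly in probability, as
do all terms involving $s$ or $(1-T)^+$ at negative times. Put
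\[
x(t)=\zeta t+\int_0^t\big(s+(1-T)^+\big).
\]
Then $(1-T)/\beta=x\,(1+O(\beta))+o_{\tilde\PP}(1)$ uniformly on $[0,1/2]$, and
therefore
\[
x'\ge\zeta+b(x)-o_{\tilde\PP}(1),\qquad
b(x)=\begin{cases}\min(1,gx/2),&x\ge0,\\2gx,&x<0.\end{cases}
\]
The solution of $z'=\zeta+b(z)$ with $z(0)=0$ reaches $2/g$ at time
$(2/g)\log(1+1/\zeta)\le1/4$, and has slope at least $1$ afterwards. Since $b$ is
Lipschitz, comparison gives $x(1/2)\ge1/4-o_{\tilde\PP}(1)$. Moreover,
\[
W(1/2)=\int_0^{1/2}s+o_{\tilde\PP}(1)=x(1/2)-\zeta/2+O(\beta)+o_{\tilde\PP}(1).
\]
So $W(1/2)\ge1/5>1/g+2\eta$ with probability tending to one, and
$\tilde\PP(\mathcal E)\to1$.

Relative entropy decreases when both measures are restricted to
$\{\mathcal E,\mathcal E^c\}$. This gives
\[
\tilde\PP(\mathcal E)\log\frac1{\PP(\mathcal E)}\le\beta^2\zeta^2C+\log2 .
\]
For large $C$ we conclude that
$\PP(\mathcal E)\ge e^{-2\beta^2\zeta^2C}=e^{-c_0\beta^2\eta^2C/2}$, which
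contradicts \eqref{e:up}. \qed

\begin{thebibliography}{99}
\bibitem{brown} M.~Brown. Bounds, inequalities, and monotonicity properties for some
specialized renewal processes. \emph{Ann. Probab.} 8 (1980), 227--240.
\bibitem{casale} G.~Casale and N.~Gast. Performance analysis methods for list-based
caches with non-uniform access. \emph{IEEE/ACM Trans. Netw.} 29 (2021).
\bibitem{che} H.~Che, Y.~Tung and Z.~Wang. Hierarchical Web caching systems:
modeling, design and experimental results. \emph{IEEE J. Sel. Areas Commun.} 20
(2002), 1305--1314.
\bibitem{ct} M.~G.~Crandall and L.~Tartar. Some relations between nonexpansive and
order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.
\bibitem{dan} A.~Dan and D.~Towsley. An approximate analysis of the LRU and FIFO
buffer replacement schemes. \emph{Proc. ACM SIGMETRICS} (1990), 143--152.
\bibitem{fagin} R.~Fagin. Asymptotic miss ratios over independent references.
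\emph{J. Comput. System Sci.} 14 (1977), 222--250.
\bibitem{fw} M.~I.~Freidlin and A.~D.~Wentzell. \emph{Random Perturbations of
Dynamical Systems}. Springer, 1984.
\bibitem{fricker} C.~Fricker, P.~Robert and J.~Roberts. A versatile and accurate
approximation for LRU cache performance. \emph{Proc. ITC 24} (2012).
\bibitem{gallo} M.~Gallo, B.~Kauffmann, L.~Muscariello, A.~Simonian and C.~Tanguy.
Performance evaluation of the random replacement policy for networks of caches.
\emph{Perform. Eval.} 72 (2014).
\bibitem{garetto} M.~Garetto, E.~Leonardi and V.~Martina. A unified approach to the
performance analysis of caching systems. \emph{ACM Trans. Model. Perform. Eval.
Comput. Syst.} 1 (2016).
\bibitem{onoff} M.~Garetto, E.~Leonardi and S.~Traverso. Efficient analysis of
caching strategies under dynamic content popularity. \emph{Proc. IEEE INFOCOM}
(2015).
\bibitem{gast} N.~Gast and B.~Van Houdt. Transient and steady-state regime of a
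family of list-based cache replacement algorithms. \emph{Proc. ACM SIGMETRICS}
(2015).
\bibitem{gelenbe} E.~Gelenbe. A unified approach to the evaluation of a class of
replacement algorithms. \emph{IEEE Trans. Comput.} C-22 (1973), 611--618.
\bibitem{jiang} B.~Jiang, P.~Nain and D.~Towsley. On the convergence of the TTL
approximation for an LRU cache under independent stationary request processes.
\emph{ACM Trans. Model. Perform. Eval. Comput. Syst.} 3 (2018).
\bibitem{jung} J.~Jung, A.~W.~Berger and H.~Balakrishnan. Modeling TTL-based
Internet caches. \emph{Proc. IEEE INFOCOM} (2003).
\bibitem{king} W.~F.~King. Analysis of demand paging algorithms. \emph{Proc. IFIP
Congress} (1971).
\bibitem{leonardi} E.~Leonardi and G.~L.~Torrisi. Modeling LRU caches with shot
noise request processes. arXiv:1411.4759.
\bibitem{ogs} F.~Olmos, C.~Graham and A.~Simonian. Cache miss estimation for
non-stationary request processes. arXiv:1511.07392.
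\bibitem{tsukada} N.~Tsukada, R.~Hirade and N.~Miyoshi. Fluid limit analysis of FIFO
and RR caching for independent reference models. \emph{Perform. Eval.} 69 (2012).
\bibitem{wang} Y.~Wang, P.~Desnoyers and B.~Van Houdt. TTL approximations for a
family of CLOCK-like cache replacement policies. arXiv:2611.24549.
\end{thebibliography}

\end{document}
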